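\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LUA}{\mathrm{LUA}}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\Av}{\mathrm{Avoid}}
\newcommand{\wle}{\leq_{\mathrm{w}}}
\newcommand{\nwle}{\nleq_{\mathrm{w}}}
\newcommand{\sle}{\leq_{\mathrm{s}}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\title{Incomparability in the Avoidance Hierarchy\\ without Bushy Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Sets $P,Q\subseteq\N^\N$, viewed as mass problems, are compared by weak reducibility: $P\wle Q$ means that each element of $Q$ computes some element of $P$. A basic example is $\DNR(p)$, the problem of differing from $\varphi_n(n)$ at every $n$ while staying below a bound $p(n)$. Ambos-Spies, Kjos-Hanssen, Lempp, \& Slaman \cite{AKLS} showed that raising the bound far enough makes this problem strictly easier. Khan \& Miller found that the resulting hierarchy is not linearly ordered.

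\begin{thm*}[{\cite[Theorem 3.11]{KM}}]
Every order function $p$ admits an order function $q$ with $\DNR(p)\nwle\DNR(q)\nwle\DNR(p)$.
\end{thm*}

Simpson \cite{Simpson} defined a variant of $\DNR(p)$, now written $\LUA(p)$, which does not depend on a numbering of the partial recursive functions. Its behavior changes according to whether $\sum_n 1/p(n)$ diverges; when it does, $p$ is called \emph{slow-growing}. The main result on the structure of this hierarchy in Jananthan's dissertation \emph{Complexity and Avoidance} is the following.

\begin{thm}[{\cite[\S VI.2]{J}}]\label{main}
Let $p_1,p_2\colon\N\to(1,\infty)$ be order functions. Some slow-growing order function $q$ satisfies
\[
\LUA(p_1)\nwle\LUA(q)\nwle\LUA(p_2).
\]
Taking $p_1=p_2=p$ makes $\LUA(q)$ weakly incomparable with $\LUA(p)$.
\end{thm}

Our goal is a short, self-contained proof of Theorem~\ref{main}, together with the stronger forms of it in \cite[Chapter VI]{J}. The dissertation's theorems on the infimum of the slow-growing hierarchy and on the nonprincipality of the filter of deep degrees are deduced from this one. Its quantitative reductions (Chapters III--V) are a separate matter, which we do not treat.

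Both nonreductions will be instances of a single criterion (Theorem~\ref{criterion}):
\[
\text{if } \frac{g(n)}{p(n!)} \text{ is unbounded, then } \LUA(p)\nwle\LUA(g).
\]
What remains is to write down a step function $q$.

\subsection{Relation to Earlier Proofs}

The earlier proofs known to us use bushy trees, which remain the usual tool for $\DNR$ (see, e.g., \cite{Liu}). Khan \& Miller give one construction for each nonreduction and note that the two can be alternated. Jananthan carries out the alternation. His argument uses three combinatorial lemmas on bushy trees, two auxiliary index functions, a definition of $q$ by the Recursion Theorem, two different constructions of generic sequences, and a transfer from $\DNR$ to $\LUA$.

The proof below has one construction, no trees, and no Recursion Theorem. Two changes account for this.
\begin{enumerate}
\item A forcing condition forbids a bounded number of values at each coordinate, regardless of the earlier coordinates. The bushy tree lemmas are then replaced by $|A\cup B|\leq|A|+|B|$ and compactness.
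\item The leftmost member of such a condition is bounded by a constant, so its initial segments have codes of only exponential size, whatever $g$ may be. This is why the fixed function $n!$ suffices, and why $q$ can be defined without reference to the forcing.
\end{enumerate}

Several ingredients are borrowed. The choice between diagonalizing and excluding all small outputs, made at an input that codes the stem, comes from \cite{AKLS,KM}. The alternation of jumps with constant stretches comes from \cite{KM,J}. Our conditions are those of A.~Miller's eventually different forcing \cite{Miller}, in the bounded form of Kamo \& Osuga \cite{KO}; see also \cite[Lemma 2.22]{CM} for an estimate on that forcing which is independent of the bound. Lemma~\ref{compact} is an effective version of the compactness argument by which A.~Miller showed that his forcing adds no dominating real. Using compactness to quantify away a nonrecursive parameter is also familiar from work on Ramsey's theorem \cite{DJ}. What we believe to be new is the application of this forcing to the avoidance hierarchy, and the resulting criterion.

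\subsection{Summary of Sections}

Section~\ref{sec:slaloms} introduces the conditions, Section~\ref{sec:criterion} proves the criterion, and Section~\ref{sec:main} deduces Theorem~\ref{main}. These three sections use no cited result. Section~\ref{sec:families} derives the stronger forms of the theorem, and Section~\ref{sec:open} asks how far the criterion can be sharpened.

\subsection{Conventions and Notation}

An \emph{order function} is a computable, nondecreasing, unbounded function $p\colon\N\to(1,\infty)$. For a partial function $\psi$ from $\N$ to $\N$ and any $p\colon\N\to(1,\infty)$, put
\[
\Av^\psi(p):=\{X\in\N^\N\mid X(n)<p(n)\text{ for all }n,\text{ and }X(n)\neq\psi(n)\text{ whenever }\psi(n){\downarrow}\}.
\]
A partial recursive $\psi$ is \emph{linearly universal} if each partial recursive $\theta$ has the form $\theta(x)\simeq\psi(ax+b)$ for some $a,b\in\N$. We fix the example $\psi_0$ given by $\psi_0(2^e(2x+1))\simeq\varphi_e(x)$ and $\psi_0(0){\uparrow}$. The class $\LUA(p)$ is the union of the classes $\Av^\psi(p)$ over all linearly universal $\psi$.

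The Turing functionals are $\Phi_0,\Phi_1,\dots$. For finite strings $\tau$, the relation $\Phi_e^\tau(x)=j$ is r.e.\ and persists when $\tau$ is extended. We have $\Phi_e^X(x)=j$ exactly when $\Phi_e^\tau(x)=j$ for some $\tau\subset X$.

Strings $\rho\in\N^*$ are coded by the recursive bijection $\#\rho:=\sum_{i<|\rho|}2^{\rho(0)+\dots+\rho(i)+i}$. The exponents are distinct, so
\begin{equation}\label{code}
\#\rho<2^{|\rho|+\sum_i\rho(i)}.
\end{equation}

\section{Slaloms and Boxes}\label{sec:slaloms}

In this section $g$ is an integer-valued order function. Let $g^\N$ be the compact space $\prod_i\{0,\dots,g(i)-1\}$, and let $g^*$ be the set of finite initial segments of its members.

\begin{definition}[$k$-slalom, box]
A \emph{$k$-slalom} is a sequence $S=\langle S_i\rangle_{i\in\N}$ of sets $S_i\subseteq\{0,\dots,g(i)-1\}$ with $|S_i|\leq k$. It need not be recursive. A \emph{box} is a nonempty set of the form
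\[
[S]:=\{X\in g^\N\mid X(i)\notin S_i\text{ for all }i\},
\]
where $S$ is a $k$-slalom for some $k$.
\end{definition}

Boxes are compact. If $B$ is a box and $\tau$ is an initial segment of a member of $B$, then $\{X\in B\mid\tau\subset X\}$ is again a box, since only finitely many $S_i$ need to be enlarged.

\begin{definition}[blocking]
A slalom $S$ \emph{blocks} $W\subseteq g^*$ \emph{from $n$} if every $\tau\in W$ has $\tau(i)\in S_i$ for some $i$ with $n\leq i<|\tau|$.
\end{definition}

\begin{lem}[Compactness Property]\label{compact}
For r.e.\ $W\subseteq g^*$, the statement ``no $k$-slalom blocks $W$ from $n$'' is $\Sigma^0_1$, uniformly in $k$, $n$, and an index of $W$.
\end{lem}

\begin{proof}
The $k$-slaloms form a product of finite sets, hence a compact space. Those which block a given singleton $\{\tau\}$ from $n$ form a clopen subset. So the statement holds of $W$ if and only if it holds of some finite $F\subseteq W$. For finite $F$ it can be decided by trying the finitely many choices of the sets $S_i$ with $i$ less than the length of some member of $F$.
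\end{proof}

\section{A Growth Criterion for Nonreducibility}\label{sec:criterion}

\begin{thm}\label{criterion}
Let $g$ and $p$ be order functions such that $g(n)/p(n!)$ is unbounded, and let $\psi$ be any partial function from $\N$ to $\N$. Then some $X\in\Av^\psi(g)$ computes no member of $\LUA(p)$.
\end{thm}

\begin{proof}
We may assume that $g$ is integer-valued. Indeed, compute integers $r(n)$ with $|r(n)-g(n)|<1$ and put $\tilde g(n):=\max\{2,r(0),\dots,r(n)\}$. This is an order function with $|\tilde g(n)-g(n)|<1$, so it satisfies the hypothesis, and $\Av^\psi(\tilde g)\subseteq\Av^\psi(g)$.

\paragraph{Step 1: Defining a function to diagonalize with.}
For $x=\#(\langle e,k\rangle\cat\sigma)$ and $j\in\N$, let
\[
W_{x,j}:=\{\tau\in g^*\mid\sigma\subseteq\tau\text{ and }\Phi_e^\tau(x)=j\}.
\]
To compute $\theta(x)$, search for a $j$ such that no $k$-slalom blocks $W_{x,j}$ from $|\sigma|$, and output the first one found. Leave $\theta$ undefined on codes of strings of length less than $2$. By Lemma~\ref{compact}, $\theta$ is partial recursive, and the search succeeds whenever such a $j$ exists.

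\paragraph{Step 2: Meeting one requirement.}
Given a box $B$ and $e,a,b\in\N$, we find a box $B'\subseteq B$ such that
\begin{equation}\label{req}
\Phi_e^X\notin\Av^\theta\bigl(\lambda x.\,p(ax+b)\bigr)\quad\text{for all }X\in B'.
\end{equation}
Write $B=[S]$ with $S$ a $k$-slalom and $k\geq1$. Let $Z(i)$ be the least number outside $S_i$. Then $Z\in B$ and $Z(i)\leq k$ for all $i$, so \eqref{code} gives
\[
x_n:=\#\bigl(\langle e,k\rangle\cat(Z\res n)\bigr)<2^{e+k+2+(k+1)n}.
\]
Hence $ax_n+b\leq n!$ for all large $n$. By the hypothesis, we can fix such an $n$ with $g(n)\geq3k\,p(n!)$. Put $\sigma:=Z\res n$, $x:=x_n$, and $m:=\lceil p(ax+b)\rceil$. Since $p>1$,
\begin{equation}\label{room}
k(m+1)<k\bigl(p(n!)+2\bigr)<3k\,p(n!)\leq g(n).
\end{equation}

\begin{description}
\item[Case 1: $\theta(x){\downarrow}=j$.]
Then $S$ does not block $W_{x,j}$ from $n$. So some $\tau\in W_{x,j}$ has $\tau(i)\notin S_i$ whenever $n\leq i<|\tau|$. The same holds for $i<n$, where $\tau(i)=Z(i)$. Thus $B':=\{X\in B\mid\tau\subset X\}$ is a box. Every $X\in B'$ has $\Phi_e^X(x)=\theta(x)$, which gives \eqref{req}.

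\item[Case 2: $\theta(x){\uparrow}$.]
Then for each $j<m$ some $k$-slalom $S^j$ blocks $W_{x,j}$ from $n$. Let
\[
B':=\{X\in B\mid\sigma\subset X,\text{ and }X(i)\notin S^j_i\text{ for all }i\geq n\text{ and }j<m\}.
\]
At each coordinate $i<n$ the value $Z(i)$ remains. At each $i\geq n$ at most $k(m+1)$ values are forbidden, which is fewer than $g(i)$ by \eqref{room}. So $B'$ is a box. For $X\in B'$ and $j<m$, no initial segment of $X$ lies in $W_{x,j}$, by the choice of $S^j$. Hence $\Phi_e^X(x)$ is undefined or at least $m\geq p(ax+b)$, which gives \eqref{req}.
\end{description}

\paragraph{Step 3: Building $X$.}
Since $g\geq2$, the set $B_0:=\Av^\psi(g)$ is a box, given by a $1$-slalom. Apply Step 2 to each triple $\langle e,a,b\rangle$ in turn, obtaining boxes $B_0\supseteq B_1\supseteq\cdots$. By compactness, some $X$ lies in all of them.

Suppose $X$ computes $Y\in\Av^\chi(p)$, where $\chi$ is linearly universal. Choose $a,b$ with $\chi(ax+b)\simeq\theta(x)$ for all $x$. Then $\lambda x.\,Y(ax+b)$ belongs to $\Av^\theta(\lambda x.\,p(ax+b))$ and equals $\Phi_e^X$ for some $e$. This contradicts \eqref{req}.
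\end{proof}

\begin{example}
Let $g(n):=n+2$ and $p(n):=(\log_2(n+4))^\alpha$, with $\alpha\in(0,1)$ rational. Then $p\leq g$ and $p(n!)=o(n)$, so $\LUA(g)<_{\mathrm w}\LUA(p)$.
\end{example}

\section{Incomparability with a Slow-Growing Bound}\label{sec:main}

Theorem~\ref{main} is a special case of the next result. The parameter $u$ is needed only in Section~\ref{sec:families}.

\begin{thm}\label{step}
Let $p_1,p_2$ be order functions and let $u\colon\N\to\N$ be recursive and strictly increasing. There is an integer-valued order function $q$ such that $q\circ u$ is slow-growing and, for every partial function $\psi$,
\[
\LUA(p_1)\nwle\Av^\psi(q)\quad\text{and}\quad\LUA(q\circ u)\nwle\Av^\psi(p_2).
\]
\end{thm}

\begin{proof}
Start with $n_0:=0$ and $c_{-1}:=1$. Given $n_i$ and $c_{i-1}$, search for integers $c_i>c_{i-1}$ and $m_i\geq n_i$ such that
\[
c_i>i\cdot p_1(n_i!)\quad\text{and}\quad p_2(m_i)>i\cdot c_i.
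\]
They exist because $p_2$ is unbounded, and the search is effective because strict inequality between computable reals is r.e. Put
\[
n_{i+1}:=u(m_i!+c_i),\qquad q(n):=c_i\quad\text{for }n_i\leq n<n_{i+1}.
\]
Each of the $c_i$ integers $t$ with $m_i!\leq t<m_i!+c_i$ satisfies $n_i\leq t\leq u(t)<n_{i+1}$. In particular $n_i<n_{i+1}$, so $q$ is an order function. Also $q(u(t))=c_i$ for these $t$, so together they contribute $1$ to $\sum_t1/q(u(t))$. Different $i$ give disjoint sets of $t$, so $q\circ u$ is slow-growing. Finally,
\[
\frac{q(n_i)}{p_1(n_i!)}>i\quad\text{and}\quad\frac{p_2(m_i)}{(q\circ u)(m_i!)}>i.
\]
Apply Theorem~\ref{criterion} with $(g,p)=(q,p_1)$ and with $(g,p)=(p_2,q\circ u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In Theorem~\ref{step}, take $u=\mathrm{id}$ and $\psi=\psi_0$. Since $\Av^{\psi_0}(q)\subseteq\LUA(q)$ and $\Av^{\psi_0}(p_2)\subseteq\LUA(p_2)$, both nonreductions follow.
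\end{proof}

\section{Avoidance of Other Universal Functions}\label{sec:families}

Theorem~\ref{main} has three stronger forms in \cite{J}: for individual universal functions (\S VI.2), for families of them (\S VI.3), and with depth in place of slow growth (\S VI.5). We obtain all three by a change of variable.

\begin{definition}[universal, translationally bounded \cite{J}]
A partial recursive $\chi$ is \emph{universal} if every partial recursive function equals $\chi\circ v$ for some total recursive $v$. A family $\mathcal C$ of universal functions is \emph{translationally bounded} if there is a recursive $U$ with the following property: each $\chi\in\mathcal C$ has a total recursive $v$ such that $\chi\circ v=\psi_0$ and $v(n)\leq U(n)$ for almost all $n$. Put $\Av^{\mathcal C}(p):=\bigcup_{\chi\in\mathcal C}\Av^\chi(p)$.
\end{definition}

Using another universal function $\psi'$ in place of $\psi_0$ gives no further families. If $\psi'\circ w=\psi_0$ and $U$ is a bound for $\psi'$, then $\lambda n.\,U(w(n))+n$ is a bound for $\psi_0$.

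Write $P\sle Q$ if a single Turing functional maps $Q$ into $P$. A recursively bounded $\Pi^0_1$ class $P$ is \emph{deep} if there is a recursive $r$ such that, for all $n$, the initial segments of length $r(n)$ of members of $P$ have total weight at most $2^{-n}$ under the universal left r.e.\ continuous semimeasure. For part (b) below, and only there, we use two published facts, as does \cite{J}. Recursively bounded classes are identified as usual with their copies in Cantor space.
\begin{enumerate}
\item[(D1)] If $p$ is a slow-growing order function and $\psi$ is linearly universal, then $\Av^\psi(p)$ is deep \cite[Theorem 7.6]{BP}, \cite{Simpson}.
\item[(D2)] If $P,Q$ are recursively bounded $\Pi^0_1$ classes, $P$ is deep, and $P\sle Q$, then $Q$ is deep \cite[Theorem 6.4]{BP}.
\end{enumerate}

\begin{thm}\label{families}
Let $p_1,p_2$ be order functions, let $u\colon\N\to\N$ be recursive and strictly increasing, and let $\mathcal C_1,\mathcal C_2$ be translationally bounded families. There is an order function $q$ such that $q\circ u$ is slow-growing and:
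\begin{enumerate}
\item[(a)] $\Av^{\mathcal C_1}(p_1)\nwle\Av^\psi(q)$ and $\Av^{\mathcal C_2}(q\circ u)\nwle\Av^\psi(p_2)$ for every partial function $\psi$;
\item[(b)] $\Av^\chi(q\circ u)$ is deep for every $\chi\in\mathcal C_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a strictly increasing recursive $U$ which bounds both families. For each $\chi\in\mathcal C_1\cup\mathcal C_2$ and each order function $p$,
\begin{equation}\label{translate}
\Av^{\psi_0}(p\circ U)\sle\Av^\chi(p).
\end{equation}
To see this, take $v$ as in the definition and send $X$ to $X\circ v$, except that at each of the finitely many $n$ with $v(n)>U(n)$ we output a fixed bit different from $\psi_0(n)$. It follows that $\LUA(p\circ U)\wle\Av^{\mathcal C_\ell}(p)$ for $\ell=1,2$.

Now let $q$ be given by Theorem~\ref{step} for $p_1\circ U$, $p_2$, and $u\circ U$. Part (a) follows from the transitivity of $\wle$. The function $q\circ u\circ U$ is slow-growing, and so is $q\circ u$, which is pointwise no larger. Part (b) follows from (D1) for $q\circ u\circ U$, then \eqref{translate} with $p=q\circ u$, and then (D2).
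\end{proof}

\begin{remark}
A family with one member is translationally bounded, so Theorem~\ref{families} covers individual universal functions. Taking that member to be the diagonal $n\mapsto\varphi_n(n)$ recovers the theorem of Khan \& Miller.
\end{remark}

\section{Open Problems}\label{sec:open}

Jananthan \cite[\S VI.6]{J} asks for estimates on the jumps and the constant stretches of $q$. The proof of Theorem~\ref{step} supplies sufficient ones. With $u=\mathrm{id}$, the $i$-th step may begin at $n_i$ with any height $c_i>\max\{c_{i-1},\,i\cdot p_1(n_i!)\}$ and end at $m_i!+c_i$, where $m_i\geq n_i$ and $p_2(m_i)>i\cdot c_i$.

We do not know how close these estimates are to being necessary. The proof of Theorem~\ref{criterion} works with $n!$ replaced by any function from $\N$ to $\N$ that dominates every exponential.

\begin{question}
Does Theorem~\ref{criterion} remain true with a polynomial in place of $n!$?
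\end{question}

\end{document}
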